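\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bmm}{\mathbf{m}}

\begin{document}

\begin{frontmatter}

\title{Equimodular Cross-Polytopes: A Sharp Answer to Gaifullin's Problem on the Number of Flexions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cross-polytope is a closed polyhedral hypersurface with the combinatorics of the $n$-dimensional octahedron. Its positions with prescribed edge lengths form an algebraic variety, whose \emph{essential components} are the non-degenerate flexions. Gaifullin asked whether a single set of edge lengths can produce two essential components. This work answers the question affirmatively for every $n\ge3$ and finds the exact maximum: it is $n$ in the sphere, and $\lfloor n/2\rfloor+1$ in Euclidean and hyperbolic space. Every number between two and the maximum occurs. The construction satisfies analogues of the equal-moduli and period conditions behind quasi-symmetric Kokotsakis nets. Conversely, it is shown that two components force the cross-polytope to have two flat positions, and that three components force it to be \emph{equimodular}. Closed-form examples include an octahedron with edge lengths $15$, $20$, $24$, $25$ that flexes in two different ways.
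\end{abstract}

\begin{keyword}
Bricard octahedron \sep configuration space \sep equimodular type \sep flexible cross-polytope \sep irreducible component
\end{keyword}

\end{frontmatter}

\section{Introduction and Prior Work}
\label{sec:intro}

A mechanism with several motions can take on several functions without being reassembled. In rigid origami, crease patterns are now designed to fold along many different branches~\cite{dieleman}. For closed polyhedra, where even one motion is exceptional, much less is known about such branching.

The theory of closed flexible polyhedra began with Bricard's three families of flexible octahedra~\cite{bricard}; see~\cite{ggls} for a modern proof of his classification. The higher-dimensional analogues of octahedra are \emph{cross-polytopes}. Walz and Stachel found flexible ones in dimension four~\cite{stachel2000}. Gaifullin~\cite{gai14} then constructed and classified them in Euclidean, spherical, and hyperbolic spaces of all dimensions, and showed that each flexion is a rational or an elliptic curve. His \emph{simplest type}, which generalizes Bricard's third family and has two flat positions, was studied further by Gaifullin~\cite{gai15} and recently by Stachel~\cite{stachel2026}.

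These classifications describe one flexion at a time. They do not say which flexions can share their edge lengths. Accordingly, Gaifullin's survey for the 2016 European Congress of Mathematics poses the following question~\cite[Problem~3.2]{gai18}: \emph{can the configuration space of a cross-polytope, in one of the three geometries, contain two different essential one-dimensional irreducible components?} For exotic spherical octahedra he later showed that the essential component is unique~\cite[Section~5]{gai25}. To our knowledge, the general question has remained open.

Our approach has a parallel in Kokotsakis polyhedra, which obey equations of the same form. In Izmestiev's \emph{equimodular} class~\cite{izmestiev}, the vertices share one modulus and their phase shifts add up to a period. Nurmatov, Skopenkov, Rist, Klein, and Michels~\cite{qs} turned these conditions into a construction: in their \emph{quasi-symmetric nets}, a symmetry imposed on the flat angles makes both conditions automatic (see also~\cite{gqs}). They also found flat angles shared by a flexible net and a rigid one.

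This paper gives analogous modulus and period conditions for cross-polytopes whose Bricard equations split into two branches. If the moduli are equal, then passing from one branch to the other changes a phase shift by the same period everywhere. If, in addition, the phase shifts around a cycle combine to one period, then this period can be cancelled at any place in the cycle, and each place gives its own flexion. We prove that nothing else can produce three flexions, which leads to sharp bounds.

The contributions are:
\begin{itemize}
\item a positive answer to Gaifullin's question in all three geometries and all dimensions $n\ge3$;
\item the exact maximal number of essential components in each case;
\item an algebraic characterization of the cross-polytopes with at least three essential components;
\item closed-form examples, including embedded spherical ones.
\end{itemize}

Section~\ref{sec:notation} fixes the notation and states Theorem~\ref{thm} and Proposition~\ref{prop}, which are proved in Section~\ref{sec:proofs}. Examples follow in Section~\ref{sec:examples}. Sections~\ref{sec:discussion} and~\ref{sec:conclusion} discuss and summarize the results.

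\section{Notation and Main Results}
\label{sec:notation}

Informally, we hold one facet fixed and let its $n$ neighbors rotate. Any two of the rotation angles satisfy one biquadratic equation, and we count the curves in the common solution set. Whenever there are several curves, they turn out to be lines, governed by a single matrix $H$. The geometry of the space enters through the signature of the symmetric part of $H$. The reduction to biquadratic equations below is due to Bricard~\cite{bricard} and Gaifullin~\cite{gai14}.

Throughout, $n\ge3$, and $\XX^n$ is the Euclidean space $\EE^n$, the unit sphere $\Sp^n\subset\R^{n+1}$, or the hyperbolic space $\Lambda^n$, realized as a sheet of the hyperboloid $\langle x,x\rangle=-1$ in $\R^{n,1}$.

A \emph{cross-polytope} in $\XX^n$ has vertices $a_1,\dots,a_n,b_1,\dots,b_n$. Its \emph{facets} are the $2^n$ simplices with one vertex from each pair $\{a_i,b_i\}$. The facets must be non-degenerate, but may intersect each other. Fix all edge lengths and the position of the \emph{base} $a_1\dots a_n$. The possible positions of $b_1,\dots,b_n$ form a real algebraic variety $\Sigma$, the \emph{configuration space}. An \emph{essential component} is a one-dimensional irreducible component of $\Sigma$ on which no dihedral angle is identically $0$ or $\pi$. For cross-polytopes, this is what non-degeneracy of a flexion amounts to~\cite[Section~2]{gai15}.

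Let $\Pi$ be the hyperplane of the base and $\bmm$ its unit normal. Let $F_i$ be the face of the base opposite to $a_i$, and let $\bn_i$ be either of the two unit normals to $F_i$ in $\Pi$. Put $g_{ij}:=\langle\bn_i,\bn_j\rangle$ and $G:=(g_{ij})$. Put $\nu_i(x):=\langle\bn_i,x\rangle$ in $\Sp^n$ and $\Lambda^n$, and $\nu_i(x):=\langle\bn_i,x-a_k\rangle$ with any $k\ne i$ in $\EE^n$. The edges joining $b_i$ to the base confine it to a circle
\begin{equation}\label{eq:circle}
b_i=o_i+R_i(\cos\varphi_i\,\bn_i+\sin\varphi_i\,\bmm).
\end{equation}
Here $o_i$ lies in the linear span of $F_i$ (the affine span for $\EE^n$), and $R_i\ne0$ may have either sign. Expanding $\langle b_i,b_j\rangle$, or $-\frac12|b_i-b_j|^2$ for $\EE^n$, we see that the edge $b_ib_j$ has the prescribed length if and only if
\begin{equation}\label{eq:trig}
g_{ij}\cos\varphi_i\cos\varphi_j+\sin\varphi_i\sin\varphi_j+p_{ij}\cos\varphi_i+p_{ji}\cos\varphi_j+f_{ij}=0,
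\end{equation}
where $p_{ij}:=\nu_i(o_j)/R_j$ and $f_{ij}$ is a constant. In the variables $t_i:=\tan(\varphi_i/2)\in\R\mathrm P^1$, these become \emph{Bricard's equations}
\begin{equation}\label{eq:bricard}
P_{ij}(t_i,t_j):=A_{ij}t_i^2t_j^2+B_{ij}t_i^2+4t_it_j+D_{ij}t_j^2+E_{ij}=0\qquad(i\ne j),
\end{equation}
understood in bihomogeneous form, with
\begin{align*}
A_{ij}&=f_{ij}+g_{ij}-p_{ij}-p_{ji}, & B_{ij}&=f_{ij}-g_{ij}-p_{ij}+p_{ji},\\
E_{ij}&=f_{ij}+g_{ij}+p_{ij}+p_{ji}, & D_{ij}&=f_{ij}-g_{ij}+p_{ij}-p_{ji}.
\end{align*}
We identify $\Sigma$ with their real solution set. Reversing $\bn_i$ replaces $t_i$ by $1/t_i$.

A cross-polytope is \emph{doubly flat} if the normals can be chosen so that $A_{ij}=E_{ij}=0$ for all $i\ne j$; we then always make such a choice. In this case $p_{ji}=-p_{ij}$, $f_{ij}=-g_{ij}$, and \eqref{eq:bricard} reads
\begin{equation}\label{eq:flat}
h_{ij}t_i^2-2t_it_j+h_{ji}t_j^2=0,\qquad h_{ij}:=g_{ij}+p_{ij}.
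\end{equation}
Put $h_{ii}:=1$ and $H:=(h_{ij})$, so that $G=\frac12(H+H^{T})$. The solutions $(0,\dots,0)$ and $(\infty,\dots,\infty)$ are positions contained in $\Pi$.

\begin{definition}\label{def}
Partition $\{1,\dots,n\}$ into non-empty \emph{blocks} $J_1,\dots,J_N$, and write $i\prec j$ if the block of $i$ precedes the block of $j$. A doubly flat cross-polytope, or its matrix $H$, is \emph{equimodular with $N$ blocks} if for some such partition there are a real $\rho$ with $|\rho|>1$ and a solution $\lambda\in(\R\setminus\{0\})^n$ of~\eqref{eq:flat} such that
\begin{equation}\label{eq:equi}
h_{ij}=\frac{2}{1+\rho}\,\frac{\lambda_j}{\lambda_i},\qquad
h_{ji}=\frac{2\rho}{1+\rho}\,\frac{\lambda_i}{\lambda_j}\qquad\text{whenever } i\prec j.
\end{equation}
For $0\le a<N$, let $\lambda^{(a)}$ be obtained from $\lambda$ by multiplying the coordinates with indices in $J_1\cup\dots\cup J_a$ by $\rho$.
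\end{definition}

Our main result is the following.

\begin{theorem}\label{thm}
Let $n\ge3$ and $N\ge2$. A cross-polytope in $\XX^n$ with exactly $N$ essential components exists if and only if
\[
N\le\begin{cases} n, & \text{for } \XX^n=\Sp^n,\\ \lfloor n/2\rfloor+1, & \text{for } \XX^n=\EE^n \text{ or } \Lambda^n.\end{cases}
\]
\end{theorem}

It comes with an algebraic characterization, valid in all three geometries.

\begin{proposition}\label{prop}
A cross-polytope with at least two essential components is doubly flat, and all its essential components are rational curves through the same two flat positions. For $N\ge3$, a cross-polytope has at least $N$ essential components if and only if it is equimodular with $N$ blocks.
\end{proposition}

Condition~\eqref{eq:equi} is a multiplicative analogue of the conditions in~\cite{izmestiev,qs}. Call $h_{ij}h_{ji}$ the \emph{modulus} of the pair $\{i,j\}$. All pairs from different blocks have the same modulus $4\rho/(1+\rho)^2$. For $i\prec j$, equation~\eqref{eq:flat} says that
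\begin{equation}\label{eq:roots}
t_j/t_i=\lambda_j/\lambda_i\qquad\text{or}\qquad t_j/t_i=\lambda_j/(\rho\lambda_i).
\end{equation}
These two ratios play the role of phase shifts, and $\rho$ is the period. Along a cycle that visits the blocks in order, the shifts of larger absolute value multiply to exactly $\rho$.

\section{Proofs}
\label{sec:proofs}

Lemmas~\ref{lem:basic}--\ref{lem:unique} reduce the problem to doubly flat cross-polytopes. Lemmas~\ref{lem:chain} and~\ref{lem:three} give the upper bounds, and Lemma~\ref{lem:real} serves the construction. We then prove Theorem~\ref{thm} and Proposition~\ref{prop}. Lemmas~\ref{lem:basic} and~\ref{lem:pair} are essentially known~\cite{bricard,gai14,izmestiev}; we include proofs for completeness.

\begin{lemma}\label{lem:basic}
\textup{(a)} All proper principal submatrices of $G$ are positive definite; in particular, $|g_{ij}|<1$ for $i\ne j$. The matrix $G$ is positive definite if and only if $\XX^n=\Sp^n$.

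\textup{(b)} Essential components correspond bijectively to the irreducible curves in $(\CC\mathrm P^1)^n$ that satisfy~\eqref{eq:bricard}, have infinitely many real points, and on which no $t_i$ is constant.
\end{lemma}

\begin{proof}
(a) The vectors $\bn_i$, $i\ne k$, form a basis of the tangent space of $\Pi$ at $a_k$. All $n$ normals are linearly dependent for $\EE^n$. They form a basis of a Euclidean space for $\Sp^n$, and of a Lorentzian space for $\Lambda^n$.

(b) The coefficient of $t_j$ in $P_{ij}$ is $4t_i$. Hence a value $t_i\ne0,\infty$ leaves at most two values for each other coordinate. Therefore no $t_i$ is constant on an essential component, and its complexification is a curve as stated. For the same reason, such a curve lies in no irreducible solution set of higher dimension, so its real points form a component of $\Sigma$. By~\eqref{eq:circle}, each distance between $a_i$ and $b_i$ varies on this component. Every $(n-2)$-face misses exactly one pair $\{a_i,b_i\}$, and its dihedral angle determines that distance. So all dihedral angles vary.
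\end{proof}

From now on, we identify essential components with these complex curves. Call a pair $\{i,j\}$ \emph{linear} if $A_{ij}=E_{ij}=0$ or $B_{ij}=D_{ij}=0$. In the first case $t_j/t_i$, and in the second case $t_it_j$, is a non-zero real constant on each essential component. If an essential component exists, the two cases exclude each other.

\begin{lemma}\label{lem:pair}
Let $\Gamma$ be an essential component. A pair $\{i,j\}$ is linear if and only if $t_j$ is a M\"obius function of $t_i$ on $\Gamma$. If the pair is not linear, then $P_{ij}$ is a monomial times an irreducible polynomial $\widetilde P_{ij}$.
\end{lemma}

\begin{proof}
Suppose that $\alpha t_it_j+\beta t_i+\gamma t_j+\delta$ vanishes on $\Gamma$, where $\alpha\delta\ne\beta\gamma$. We may take the coefficients real, because $\Gamma$ has infinitely many real points. This polynomial divides $P_{ij}$. So does $\alpha t_it_j-\beta t_i-\gamma t_j+\delta$, since $P_{ij}(-t_i,-t_j)=P_{ij}(t_i,t_j)$. If the two are not proportional, then
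\[
P_{ij}=\frac{2}{\alpha\delta-\beta\gamma}\left((\alpha t_it_j+\delta)^2-(\beta t_i+\gamma t_j)^2\right),
\]
and hence
\[
|g_{ij}|=\frac{|A_{ij}-B_{ij}-D_{ij}+E_{ij}|}{4}=\frac{\alpha^2+\beta^2+\gamma^2+\delta^2}{2|\alpha\delta-\beta\gamma|}\ge1,
\]
contrary to Lemma~\ref{lem:basic}. Thus $\alpha=\delta=0$ or $\beta=\gamma=0$, that is, $t_j=rt_i^{\pm1}$. Substitution into~\eqref{eq:bricard} shows that the pair is linear. The converse was noted above.

Because of the term $4t_it_j$, the only possible irreducible factors of $P_{ij}$ in one variable are $t_i$ and $t_j$. If two factors involve both variables, then both have bidegree $(1,1)$. One of them vanishes on $\Gamma$, so the pair is linear.
\end{proof}

\begin{lemma}\label{lem:unique}
A cross-polytope with two different essential components is doubly flat.
\end{lemma}

\begin{proof}
Let $\Gamma$ and $\Gamma'$ be essential components. If all pairs are linear, reverse some normals so that every $t_j/t_1$ is constant on $\Gamma$. Then $A_{ij}=E_{ij}=0$ for all pairs. It remains to show that $\Gamma=\Gamma'$ if some pair is not linear.

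Renumber so that $t_1$ has the smallest degree among the functions $t_i$ on $\Gamma$. Embed the function fields of $\Gamma$ and $\Gamma'$ into an algebraic closure of $\CC(x)$, sending $t_1$ to $x$. Denote the images of the $j$-th coordinates by $z_j$ and $z_j'$. It suffices to choose the embeddings so that $z_j=z_j'$ for all $j$.

First, let $\{1,j\}$ be linear, so that $z_j=rx^{e}$ and $z_j'=r'x^{e}$ with the same $e=\pm1$. By Lemma~\ref{lem:pair}, linearity is transitive, so there is an index $k\ne1,j$ for which neither $\{1,k\}$ nor $\{j,k\}$ is linear. Both components project onto the curve $\widetilde P_{1k}=0$ and onto the curve $\widetilde P_{jk}=0$. Hence the latter is invariant under $t_j\mapsto st_j$, where $s:=r'/r$. Thus $P_{jk}(st_j,t_k)$ is proportional to $P_{jk}(t_j,t_k)$, and the term $4t_jt_k$ shows that the factor is $s$. If $s\ne1$, all other coefficients vanish, which is impossible for a non-linear pair. So $z_j=z_j'$.

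For each remaining $j\ne1$, both $z_j$ and $z_j'$ are roots of $\widetilde P_{1j}(x,Y)$, which is irreducible over $\CC(x)$. If its degree in $Y$ is one, then $z_j=z_j'$. Call $j$ \emph{quadratic} if the degree is two. We may assume that there is a quadratic index $j$ and, after conjugating the second embedding, that $z_j=z_j'$.

Suppose that $z_k\ne z_k'$ for another quadratic index $k$. Then $z_k$ and $z_k'$ are the two roots of both $P_{1k}(x,Y)$ and $P_{jk}(z_j,Y)$. Computing $-4/(z_k+z_k')$ from each polynomial gives
\begin{equation}\label{eq:trace}
A_{1k}x+\frac{D_{1k}}{x}=A_{jk}z_j+\frac{D_{jk}}{z_j}\ne0.
\end{equation}
Since $z_j\notin\CC(x)$, we have $A_{jk}\ne0$, and \eqref{eq:trace} yields the minimal polynomial of $z_j$ over $\CC(x)$. Comparing the sum of its roots with that of $P_{1j}(x,Y)$, we get
\[
(A_{1k}x^2+D_{1k})(A_{1j}x^2+D_{1j})=-4A_{jk}x^2.
\]
Hence exactly one of $A_{1k}$, $D_{1k}$ vanishes, and \eqref{eq:trace} shows that $x\in\CC(z_j)$. So $\CC(x)\subsetneq\CC(z_j)$, and $t_j$ has smaller degree on $\Gamma$ than $t_1$, a contradiction.
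\end{proof}

By Lemma~\ref{lem:basic}, the essential components of a doubly flat cross-polytope are the lines $t=u\lambda$, where $\lambda\in(\R\setminus\{0\})^n$ solves~\eqref{eq:flat}.

\begin{lemma}\label{lem:chain}
\textup{(a)} If $H$ is equimodular with $N$ blocks, then $\lambda^{(0)},\dots,\lambda^{(N-1)}$ span $N$ different essential components.

\textup{(b)} If a doubly flat cross-polytope has exactly $N\ge3$ essential components, then $H$ is equimodular with $N$ blocks.
\end{lemma}

\begin{proof}
(a) Passing from $\lambda$ to $\lambda^{(a)}$ preserves the ratios within each block. For $i\prec j$, it gives one of the ratios~\eqref{eq:roots}. So $\lambda^{(a)}$ solves~\eqref{eq:flat}. No two of these vectors are proportional, because $\rho\ne1$.

(b) Let $X$ be the set of essential components. Represent $\xi\in X$ by the vector $\lambda(\xi)$ with $\lambda_1(\xi)=1$. The function $\lambda_j/\lambda_i$ on $X$ takes at most two values, the roots of $h_{ji}r^2-2r+h_{ij}$. Two different roots have the sum $2/h_{ji}\ne0$, so their absolute values differ. Thus the functions $y_j:=\log|\lambda_j|$ separate the points of $X$, and each $y_j-y_k$ takes at most two values. Since $y_1=0$, we can write
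\[
y_j=\mathrm{const}+\alpha_j\mathbf 1_{S_j},\qquad \alpha_j>0,\quad S_j\subsetneq X,\quad S_1=\varnothing.
\]

Call $j,k$ \emph{transversal} if $S_j$ and $S_k$ are non-empty and are neither equal nor complementary. Then at least three of the sets
\[
S_j\setminus S_k,\qquad S_k\setminus S_j,\qquad S_j\cap S_k,\qquad X\setminus(S_j\cup S_k)
\]
are non-empty. Up to a common constant, $y_j-y_k$ equals $\alpha_j$, $-\alpha_k$, $\alpha_j-\alpha_k$, $0$ on them. The last two numbers lie strictly between the first two. Hence one of the first two sets is empty, and the last two numbers coincide. In other words, $S_j$ and $S_k$ are nested, and $\alpha_j=\alpha_k$.

Since $N\ge3$ and the $y_j$ separate points, every $j$ with $S_j\ne\varnothing$ is transversal to some $l$. The set $S_j$ and its complement cannot both be nested with $S_l$, so no $S_k$ is complementary to $S_j$. Thus the sets $S_j$ form a chain. As the chain separates points, we can list $X$ as $\xi_0,\dots,\xi_{N-1}$ so that the members of the chain are exactly the sets $\{\xi_b: b\ge a\}$, $a=1,\dots,N$. Let $J_a$ consist of those $j$ for which $S_j$ is the $a$-th of these sets, and put $\lambda:=\lambda(\xi_0)$.

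For $j\in J_N$, the coordinate $\lambda_j(\xi)$ is constant. For $j\in J_a$ with $a<N$, it equals $\lambda_j$ at $\xi_0,\dots,\xi_{a-1}$ and $\rho_j\lambda_j$ at the other points, where $|\rho_j|=e^{\alpha_j}>1$. If $j\prec k$ and $k\notin J_N$, then the ratio of the $j$-th and $k$-th coordinates takes the values $1$, $\rho_j$, $\rho_j/\rho_k$ up to a common factor. Hence $\rho_j=\rho_k$. At least two blocks precede $J_N$, so all $\rho_j$ equal one number $\rho$. Therefore both ratios~\eqref{eq:roots} occur whenever $i\prec j$, and Vieta's formulas give~\eqref{eq:equi}.
\end{proof}

The next lemma separates the sphere from the other two spaces.

\begin{lemma}\label{lem:three}
If an equimodular cross-polytope has at least three one-element blocks, then $\XX^n=\Sp^n$.
\end{lemma}

\begin{proof}
Condition~\eqref{eq:equi} also holds for the partition $J_2,\dots,J_N,J_1$ and the vector $\lambda^{(1)}$. So we may assume that the one-element blocks are $\{s_1\},\dots,\{s_q\}$, where $s_1\prec\dots\prec s_q$, $q\ge3$, and $J_1=\{s_1\}$.

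Equip $\R^n$ with the symmetric bilinear form with matrix $G$, and write $Q(v):=\langle v,v\rangle$. Let $v_i$ be $\lambda_i$ times the $i$-th basis vector. Append a last block consisting of a new index $s_{q+1}$, and put $v_{s_{q+1}}:=\rho v_{s_1}$. Write $i\preceq j$ if $i\prec j$ or $i=j$. For all $i\preceq j$, including the new index, \eqref{eq:equi} gives $(1+\rho)\langle v_i,v_j\rangle=\rho Q(v_i)+Q(v_j)$. Equivalently,
\begin{equation}\label{eq:additive}
Q(v_j-v_i)=\frac{\rho-1}{\rho+1}\bigl(Q(v_j)-Q(v_i)\bigr).
\end{equation}
If $i\preceq j\preceq k\preceq l$, it follows that
\begin{multline}\label{eq:orth}
2\langle v_j-v_i,v_l-v_k\rangle\\=Q(v_k-v_j)+Q(v_l-v_i)-Q(v_l-v_j)-Q(v_k-v_i)=0.
\end{multline}

For $c=1,\dots,q$, let $W_c$ be spanned by the vectors $v_j-v_{s_c}$ with $s_c\prec j\preceq s_{c+1}$. By~\eqref{eq:orth}, these subspaces are pairwise orthogonal. Their sum contains all $v_j-v_{s_1}$, in particular $(\rho-1)v_{s_1}$, so it is $\R^n$. Each $W_c$ involves only two of the coordinates $s_1,\dots,s_q$, and hence lies in a coordinate hyperplane. By Lemma~\ref{lem:basic}(a), the form is positive definite on each $W_c$. So $G$ is positive definite, and $\XX^n=\Sp^n$.
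\end{proof}

To pass from matrices back to cross-polytopes, we use Gaifullin's construction of the simplest type (\cite[Section~5]{gai14}, \cite[Section~3]{gai15}). We restate it in a form that does not single out a flexion; our $H$ is the transpose of his.

\begin{lemma}\label{lem:real}
Let $H$ be a real matrix with unit diagonal such that all proper principal submatrices of $G:=\frac12(H+H^T)$ are positive definite. Then \eqref{eq:flat} is the system of Bricard's equations of a cross-polytope
\begin{itemize}
\item[\textup{(S)}] in $\Sp^n$, if $\det G>0$;
\item[\textup{(E)}] in $\EE^n$, if $Gw=0$ for some $w$ such that all entries of $w^TH$ are non-zero;
\item[\textup{(L)}] in $\Lambda^n$, if $\det G<0$, $\det H\ne0$, and all diagonal entries of $H^TG^{-1}H$ are negative.
\end{itemize}
In each case, all principal minors of $H$ are non-zero.
\end{lemma}

\begin{proof}
If $H_Jx=0$ for a principal submatrix $H_J$, then $x^TG_Jx=0$. This forces $x=0$ for a proper submatrix, and also for $H$ itself in case (S). In case (E), the matrix $G$ is positive semidefinite of rank $n-1$, so $Hx=0$ implies $x\in\R w$; but $Hw=-H^Tw\ne0$. This proves the last assertion.

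In cases (S) and (L), take a basis $\bn_1,\dots,\bn_n$ of $\bmm^\perp$ with Gram matrix $G$. Let $c_1,\dots,c_n$ be the dual basis, and put $d_j:=\sum_ih_{ij}c_i$. In case (L), these vectors are timelike, since $\langle c_i,c_i\rangle=(G^{-1})_{ii}<0$ and $\langle d_j,d_j\rangle=(H^TG^{-1}H)_{jj}<0$. Choose real multiples $a_i$ of $c_i$ and $b_j=R_jd_j$ of $d_j$ that lie in $\XX^n$.

In case (E), all $w_i$ are non-zero. Take vectors $\bn_i$ in $\Pi=\EE^{n-1}$ with Gram matrix $G$. Since $\sum w_i\bn_i=0$, there are affine functions $\nu_i$ with gradients $\bn_i$ and $\sum w_i\nu_i=1$. They identify $\Pi$ with the hyperplane $w^Ty=1$ of $\R^n$. In this hyperplane, let $a_i$ be the multiple of the $i$-th basis vector, and let $b_j$ be the $j$-th column of $H$ multiplied by $R_j:=1/(w^TH)_j$.

In all cases, $\nu_i(a_k)=0$ exactly when $k\ne i$, and $\nu_i(b_j)=R_jh_{ij}$. The facets are non-degenerate because the principal minors of $H$ are non-zero. Take the edge lengths from this position. It has the form~\eqref{eq:circle} with $\varphi_j=0$ and $o_j=b_j-R_j\bn_j$. Hence $p_{ij}=h_{ij}-g_{ij}=-p_{ji}$, and \eqref{eq:trig} at $\varphi=0$ gives $f_{ij}=-g_{ij}$. We obtain~\eqref{eq:flat}.
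\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
($\Rightarrow$) Both bounds are at least $2$, so let $N\ge3$. By Lemmas~\ref{lem:unique} and~\ref{lem:chain}, the cross-polytope is equimodular with $N$ blocks. Hence $N\le n$. In $\EE^n$ and $\Lambda^n$, at most two blocks have one element by Lemma~\ref{lem:three}. Hence $n\ge2N-2$.

($\Leftarrow$) Split $1,\dots,n$ into $N$ consecutive blocks of sizes
\[
(n-N+1,1,\dots,1)\ \text{ for }\Sp^n,\qquad (n-2N+3,2,\dots,2,1)\ \text{ for }\EE^n\text{ and }\Lambda^n.
\]
Put $\mu_k:=2^k$ for $k<n$. Let $\mu_n$ be $2^n$ for $\Sp^n$, zero for $\EE^n$, and a small negative number for $\Lambda^n$. Equip $\R^n$ with the form $\operatorname{diag}(\mu_1,\dots,\mu_n)$ in the basis $e_1,\dots,e_n$, and write $Q(v):=\langle v,v\rangle$. For a small real $\theta$, define
\[
I_i:=\{i\}\cup\{k:k\prec i\},\qquad v_i:=\sum_{k\in I_i}e_k-\theta\sum_{k=1}^ne_k.
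\]
Thus the $v_i$ are vertices of a rectangular box, seen from a point on the line of its main diagonal. We have
\[
\tau_i:=Q(v_i)=\theta^2\sum_{k=1}^n\mu_k+(1-2\theta)\sum_{k\in I_i}\mu_k.
\]
At $\theta=0$, the $v_i$ form a basis. The $\tau_i$ are then positive and pairwise different, by the uniqueness of binary expansions; for $\mu_n=0$ this uses $|J_{N-1}|\ge2$. Both properties persist for small $\theta$ and small negative $\mu_n$. Put $\lambda_i:=\sqrt{\tau_i}$, $\omega_{ii}:=0$, and
\begin{equation}\label{eq:H}
\omega_{ij}:=\frac{Q(v_i-v_j)}{\tau_i-\tau_j}\quad(i\ne j),\qquad h_{ij}:=(1+\omega_{ij})\frac{\lambda_j}{\lambda_i}.
\end{equation}
Since $\omega_{ji}=-\omega_{ij}$, the vector $\lambda$ solves~\eqref{eq:flat}. Moreover,
\[
\lambda_i\lambda_j(h_{ij}+h_{ji})=\tau_i+\tau_j-Q(v_i-v_j)=2\langle v_i,v_j\rangle,
\]
so $G$ is the Gram matrix of the basis $v_i/\lambda_i$. With $\kappa:=1/(1-2\theta)$, we have
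\begin{equation}\label{eq:omega}
\omega_{ij}=-\kappa\ \text{ if } i\prec j,\qquad
\omega_{ij}=\kappa\,\frac{\mu_i+\mu_j}{\mu_i-\mu_j}\ \text{ if $i\ne j$ share a block}.
\end{equation}
Hence, for small $\theta\ne0$, the matrix $H$ is equimodular with $\rho=1-1/\theta$. We now check the hypotheses of Lemma~\ref{lem:real}.

For $\Sp^n$, the matrix $G$ is positive definite, so (S) holds.

For $\EE^n$, the matrix $G$ is positive semidefinite. Write $e_n=\sum_i\sigma_iv_i$. Then the kernel of $G$ is spanned by the vector $w$ with $w_i:=\lambda_i\sigma_i$, and
\[
(w^TH)_j=\lambda_j\eta_j,\qquad\text{where }\eta_j:=\sum_i\sigma_i(1+\omega_{ij}).
\]
If all $\sigma_i$ and $\eta_j$ are non-zero, then the proper principal submatrices of $G$ are positive definite and (E) holds. By continuity, it suffices to check this at $\theta=0$. There, $\sigma_i=(-1)^{N-a}$ for $i\in J_a$. Indeed, by the choice of block sizes, these numbers satisfy $\sum_{i\succ j}\sigma_i=-\sigma_j$ for all $j<n$. By~\eqref{eq:omega}, we get $\eta_n=1$ and
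\[
\eta_j=\sigma_j\Bigl(-1+\sum_{i\in J_a\setminus\{j\}}\frac{2\cdot2^i}{2^i-2^j}\Bigr)\qquad\text{for } j\in J_a,\ a<N.
\]
In lowest terms, each fraction has an even numerator and an odd denominator. So their sum is not $1$, and $\eta_j\ne0$.

For $\Lambda^n$, fix a small $\theta\ne0$ that works for $\EE^n$, and let $\mu_n\to0$ from below. Then $\det G<0$. By continuity, $\det H\ne0$ and the proper principal submatrices of $G$ remain positive definite. Write $G=M\operatorname{diag}(\mu_k)M^T$, where the rows of $M$ are the vectors $v_i/\lambda_i$. Then
\[
(H^TG^{-1}H)_{jj}=\sum_{k=1}^n\frac{\bigl((M^{-1}H)_{kj}\bigr)^2}{\mu_k}.
\]
The last row of $M^{-1}$ tends to $w^T$. So the last numerator has a non-zero limit, while the other terms stay bounded. The sum tends to $-\infty$, and (L) holds.

In each case, Lemmas~\ref{lem:real} and~\ref{lem:chain}(a) give a cross-polytope with $N'\ge N$ essential components. Suppose that $N'>N$. By Lemma~\ref{lem:chain}, $H$ is equimodular with $N'$ new blocks, and the ratio of two coordinates from one new block is the same on all components. Hence the new partition strictly refines the old one. All pairs from different new blocks have the same modulus, so some pair inside an old block has the same modulus as the pairs from different old blocks. Since $h_{ij}h_{ji}=1-\omega_{ij}^2$, this contradicts~\eqref{eq:omega}. Thus $N'=N$.
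\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
The first assertion follows from Lemma~\ref{lem:unique}, because each line $t=u\lambda$ passes through the flat positions at $u=0$ and $u=\infty$. The second follows from Lemmas~\ref{lem:unique} and~\ref{lem:chain}, because merging two consecutive blocks preserves~\eqref{eq:equi}.
\end{proof}

\section{Examples}
\label{sec:examples}

We give three closed-form examples, each attaining the bound of Theorem~\ref{thm}. The first settles Gaifullin's question by a direct computation, and the second illustrates the box construction. In the first and the third, a symmetry of the edge lengths permutes the components.

\begin{example}\label{ex:oct}
Consider the octahedron in $\EE^3$ with
\begin{gather*}
|a_1a_2|=|b_1b_2|=24,\qquad |a_1b_2|=|a_2b_1|=25,\\
|a_ia_3|=|b_ib_3|=15,\qquad |a_ib_3|=|b_ia_3|=20\qquad(i=1,2).
\end{gather*}
The edges that meet the base give
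\begin{align*}
a_1&=(-12,0,0), & b_1&=(12\cos\varphi_1,\ 9+16\cos\varphi_1,\ 20\sin\varphi_1),\\
a_2&=(12,0,0), & b_2&=(-12\cos\varphi_2,\ 9+16\cos\varphi_2,\ 20\sin\varphi_2),\\
a_3&=(0,9,0), & b_3&=(0,\ 16\cos\varphi_3,\ 16\sin\varphi_3).
\end{align*}
The other three edges give
\[
(t_1-7t_2)(7t_1-t_2)=0,\qquad (t_i-5t_3)(7t_i-5t_3)=0\quad(i=1,2).
\]
So $\Sigma$ is the union of the two essential components
\[
(t_1,t_2,t_3)=(35u,5u,7u)\qquad\text{and}\qquad(t_1,t_2,t_3)=(5u,35u,7u).
\]
\end{example}

\begin{example}\label{ex:four}
For $\EE^4$, take the blocks $\{1\},\{2,3\},\{4\}$ and use~\eqref{eq:H} with $\mu=(1,1,2,0)$ and $\theta=-1$. Then $\rho=2$, $\tau=(7,10,13,16)$, $\omega_{23}=-1$, and $\omega_{ij}=-\frac13$ for $i\prec j$. We find $\sigma=(1,-1,-1,1)$ and $\eta=(-\frac13,-1,1,\frac13)$, so Lemma~\ref{lem:real} applies. The three essential components are spanned by
\[
(\sqrt7,\sqrt{10},\sqrt{13},4),\qquad(2\sqrt7,\sqrt{10},\sqrt{13},4),\qquad(\sqrt7,\sqrt{10},\sqrt{13},2).
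\]
\end{example}

\begin{example}\label{ex:cyclic}
For $q>1$, consider the circulant matrix with unit diagonal and
\[
h_{ij}=\frac{2q^{\,d}}{1+q^n},\qquad\text{where } d\equiv j-i\pmod n,\quad 0<d<n.
\]
It is equimodular with one-element blocks, $\lambda_i=q^i$, and $\rho=q^n$. As in a quasi-symmetric net, the symmetry takes care of the period condition: each of the $n$ consecutive phase shifts equals $q$.
\end{example}

\begin{proposition}\label{prop:cyclic}
The matrix of Example~\ref{ex:cyclic} is realized by a cross-polytope in $\Sp^n$ whose essential components are spanned by the $n$ cyclic permutations of $(q,q^2,\dots,q^n)$. Each component contains an arc of embedded positions, each lying in an open hemisphere.
\end{proposition}

The idea of starting from a triangulated equator is due to Gaifullin~\cite{gai15}.

\begin{proof}
Take $v_i$ as in Lemma~\ref{lem:three}, with $v_{n+1}=\rho v_1$. Identities \eqref{eq:additive} and~\eqref{eq:orth} use only~\eqref{eq:equi}. They show that the vectors $v_{i+1}-v_i$ form an orthogonal basis with positive squares. So $G$ is positive definite, and the first assertion follows from Lemmas~\ref{lem:real} and~\ref{lem:chain}(a) and Theorem~\ref{thm}.

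In the proof of Lemma~\ref{lem:real}, take $a_i$ to be a positive multiple of $c_i$, and take $R_j<0$. Since $G$ is positive definite, all principal minors of $H$ are positive. For such a matrix, the map $x\mapsto x^+-Hx^-$ is a bijection of $\R^n$, where $x^\pm$ are the positive and negative parts of $x$~\cite{stw}. Hence the position $t=0$ is an embedding onto the great sphere $\Pi$, and all nearby positions are embedded. On each component, small $u<0$ gives $\langle b_j,\bmm\rangle>0$ for all $j$. Then every vertex has a positive scalar product with $\bmm+\varepsilon\sum_i\bn_i$ for small $\varepsilon>0$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

Our results complement the classification in~\cite{gai14} by showing which flexions can coexist. An elliptic flexion is always the only essential component of its configuration space. Branching is confined to the algebraically simplest family, and all branches meet in the two flat positions, where the mechanism can switch between them.

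The difference between the geometries has a concrete source. One-element blocks split the Gram form into orthogonal pieces, and three such blocks make it positive definite. Outside the sphere, each further flexion therefore costs two dimensions instead of one. In particular, a Euclidean or hyperbolic octahedron has at most two essential components, whereas a spherical one can have three.

We have not counted inessential components or isolated points of $\Sigma$, and we do not claim that the Euclidean and hyperbolic examples are embedded. In view of the rigid net found in~\cite{qs}, it would be interesting to know how many rigid positions can accompany a flexion. Bipyramids are a natural next combinatorial type for which to count the flexions.

\section{Conclusion}
\label{sec:conclusion}

One set of edge lengths can carry several essential flexions of a cross-polytope, in every dimension $n\ge3$ and in each space of constant curvature. The largest number is $n$ in $\Sp^n$ and $\lfloor n/2\rfloor+1$ in $\EE^n$ and $\Lambda^n$. Equal moduli and a period condition produce examples attaining these bounds, and they are necessary as soon as there are three flexions.

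\end{document}
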